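\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Super-Coulombic Riesz gases]{Riesz Gases with Super-Coulombic Interactions:\\ A Spectral Gap Uniform in the Number of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 82C22, 39B62}
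\keywords{Riesz gas, Poincar\'e inequality, mean-field scaling, constrained dynamics}

\begin{document}

\begin{abstract}
We consider $N$ confined Brownian particles in $\R^d$, $d\ge2$, which repel each other through the potential $\frac\beta N|x|^{-s}$. For $0<s\le2$, $s<d$, and every $\beta>0$, we prove that their Gibbs measure satisfies a Poincar\'e inequality with a constant independent of $N$. The point of the result is the super-Coulombic range $s>d-2$: it covers all exponents $0<s<2$ in the plane and the exponents $1<s\le2$ in three dimensions. In this range a particle can be caged by its neighbors, so the one-particle inequalities used for Coulomb gases are false. We replace them by an exploration of the gas in shrinking balls. Positivity of the interaction energy removes any restriction on $\beta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Riesz gases}
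We study the relaxation to equilibrium of the particle system
\begin{equation}\label{sde}
\mathrm dx_i=-\nabla V(x_i)\dd t-\frac1N\sum_{j\ne i}\nabla g(x_i-x_j)\dd t+\sqrt2\dd B_i,\qquad i=1,\dots,N,
\end{equation}
in $\R^d$, where $V$ is a confining potential and
\[
g(x)=\beta|x|^{-s},\qquad \beta>0,\quad 0<s<d.
\]
The equilibrium is the Gibbs measure
\begin{equation}\label{gibbs}
\PP_N(\mathrm dX)=\frac1{\mathcal Z_N}\exp\Big(-\sum_iV(x_i)-\frac1N\sum_{i<j}g(x_i-x_j)\Big)\dd X,
\end{equation}
with $X=(x_1,\dots,x_N)$. The mean-field equation associated with \eqref{sde} is the aggregation--diffusion equation
\begin{equation}\label{mf}
u_t=\Delta u+\nabla\cdot\bigl(u\,\nabla(V+g*u)\bigr).
\end{equation}
The exponent $s=d-2$ gives the Coulomb gas (with a logarithmic kernel if $d=2$), and kernels with $s>d-2$ are called super-Coulombic. Ordinary electric charges constrained to a plane form the example $d=2$, $s=1$. See \cite{Lewin} for a survey.

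\subsection{Inequalities uniform in the number of particles}
System \eqref{sde} relaxes at a rate independent of $N$ if $\PP_N$ satisfies a Poincar\'e or a logarithmic Sobolev inequality with a constant independent of $N$. Rosenzweig and Serfaty \cite{RS} discuss both inequalities, and they record the uniform logarithmic Sobolev inequality for Riesz gases in general dimension as a well-known open problem. For $d\ge2$ and $s>d-2$, to our knowledge, neither inequality was known. Let us review the cases that are understood.

\subsubsection{Regular kernels}
Guillin, Liu, Wu and Zhang \cite{GLWZ} derived uniform inequalities from the corresponding inequalities for the law of one particle conditioned on all the others. Wang \cite{Wang} showed that no weak-coupling condition is needed if the interaction energy is convex along linear interpolations and has bounded second derivatives.

\subsubsection{Riesz gases in one dimension}
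On the line, the energy is convex on ordered configurations. For uniformly convex $V$, this leads to uniform inequalities, see \cite{CL,RS}. There is no such convexity when $d\ge2$.

\subsubsection{Coulomb gases}
A Poincar\'e inequality for a planar Coulomb gas with fixed $N$ was obtained in \cite{BCF}. Uniform results are recent. Rosenzweig \cite{Ros} proved the uniform logarithmic Sobolev inequality for the planar Coulomb gas. Becker and Menegaki \cite{BM} studied spectral gaps of mean-field Coulomb gases. Guillin, Liu, Nectoux and Wu \cite{GLNW} passed from one-particle to $N$-particle inequalities for Coulomb gases on the torus.

\subsubsection{The mean-field equation}
Karch and Soga \cite{KS} described the large-time behavior of solutions to \eqref{mf} with $V=0$ and a repulsive kernel, for arbitrary mass. For the logarithmic kernel, their key observation is that the interaction energy of a perturbation has a sign. This term can therefore be discarded instead of being estimated, and the entropy alone forces uniqueness of the equilibrium in self-similar variables \cite[Section 6.4]{KS}. Their decay estimates use a second sign condition, $\Delta g\le0$, which excludes $s>d-2$.

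\subsubsection{Brief summary of results}
We use a sign property similar to the first of these two for the particle system and do not require the second.
\begin{itemize}
\item Positivity of the interaction energy gives a uniform spectral gap, for every $\beta$, for a jump dynamics of the gas confined to a ball (Proposition \ref{prop:bath}).
\item If $s\le2$, the particle nearest to a given point can reach that point by crossing only a bounded energy barrier (Lemma \ref{lem:kernel}). This property replaces superharmonicity.
\item Together, these facts yield the uniform Poincar\'e inequality for $\PP_N$ (Theorem \ref{thm:main}).
\end{itemize}

\section{Results of this work}

We assume that the confinement has the form
\begin{equation}\label{V}
\begin{gathered}
V=V_0+V_1,\qquad V_1\in L^\infty(\R^d),\qquad V_0\ \text{convex},\\
\lim_{|x|\to\infty}V_0(x)=\infty,\qquad V_0(x)\le C(1+|x|)^q\quad\text{for some }q\ge1.
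\end{gathered}
\end{equation}

\subsection{Uniform spectral gap}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $0<s\le2$, $s<d$, and $\beta>0$, and let $V$ satisfy \eqref{V}. There is a constant $C_*=C_*(d,s,\beta,V)$ such that
\begin{equation}\label{poincare}
\Var_{\PP_N}f\le C_*\int\sum_{i=1}^N|\nabla_if|^2\dd\PP_N
\end{equation}
for every $N\ge2$ and every $f\in C^1_b(\R^{dN})$.
\end{theorem}

No symmetry is required of $f$. The theorem applies to the Riesz gases with $d=2$, $0<s<2$, and with $d=3$, $1<s\le2$, which are all super-Coulombic. Examples of admissible confinements are $|x|^p$ with $p\ge1$ and the double well $(|x|^2-1)^2$.

\begin{cor}\label{cor}
Let $d,s,\beta,V$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item The semigroup $P^N_t$ of \eqref{sde}, defined by the closure of the form on the right-hand side of \eqref{poincare}, satisfies
\[
\Var_{\PP_N}(P_t^Nf)\le e^{-2t/C_*}\Var_{\PP_N}f .
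\]
\item Let $\mu$ be a probability density such that $-\log\mu$ satisfies \eqref{V}, and let $\mu_X=\frac1N\sum_i\delta_{x_i}$. The modulated Gibbs measures of \cite{RS}, which are proportional to
\[
\exp\Big(-\frac N2\iint_{x\ne y}g(x-y)\dd(\mu_X-\mu)^{\otimes2}\Big)\,\mu^{\otimes N},
\]
satisfy a Poincar\'e inequality with a constant independent of $N$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the spectral theorem. The measure in (2) is \eqref{gibbs} with the potential $-\log\mu-g*\mu$, and $g*\mu$ is bounded.
\end{proof}

\subsection{Cages and the method of proof}

\begin{rem}\label{rem:cage}
For $s>d-2$, the conditional laws of one particle do not satisfy a uniform Poincar\'e inequality, even when $N>2d$ is fixed. Indeed, $\Delta g>0$ away from the origin, so by symmetry $\phi=\sum_{\alpha,\pm}g(\cdot\pm e_\alpha)$ has a strict local minimum at $0$. Put $2d$ particles at $\pm\varepsilon e_\alpha$ and all others but one outside the unit ball. For $|x|<\varepsilon/2$, the density of the last particle is proportional to $\exp(-N^{-1}\varepsilon^{-s}\phi(x/\varepsilon)+O(1))$. A cut-off around the minimum shows that its spectral gap is at most $C\varepsilon^{-2}\exp(-c\,\varepsilon^{-s}/N)$, which tends to zero with $\varepsilon$. Hence the one-particle approach cannot give \eqref{poincare}.
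\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:main} has three parts. We choose a center $z$ and freeze the particles one by one, from the outside in. The particles that remain form a gas in a ball, whose heat-bath dynamics has a uniform gap (Section \ref{sec:ball}). We then show that the gap persists if a particle may jump only when the particles closer to $z$ form a dilute configuration (Section \ref{sec:jumps}). Such jumps can be performed by the diffusion, after a few neighbors have been pushed aside (Section \ref{sec:compare}). The exploration fails for some centers, and averaging over $z$ makes their contribution small.

Several tools are borrowed. The discrete Bochner identity comes from \cite{BCDP}, and it was combined with positive definiteness in \cite{KKO}. Successive conditioning is the martingale method of \cite{LY}. The idea that constraints which look only at unexplored variables preserve a spectral gap is taken from \cite{MT}, where the measure is a product. We also use the semigroup argument for weak Poincar\'e inequalities \cite{RW} and extension into holes, as in \cite{CSJP}. We prove the versions that we need.
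\end{rem}

\begin{rem}
We do not prove the logarithmic Sobolev inequality. We also do not treat $2<s<d$, where Lemma \ref{lem:kernel}(2) fails.
\end{rem}

\section{Preliminary properties of the Gibbs measure}

The letters $c,C$ denote positive constants depending only on $d,s,\beta,V$. We write $g(t)=\beta t^{-s}$ for $t>0$, and $\hat x=x/|x|$. The ball $B_r$ is open and centered at the origin, and $B_\infty=\R^d$. The configuration $X$ with $x_i$ deleted is $X_{-i}$, and $X^{i,y}$ is $X$ with $x_i$ replaced by $y$. We identify configurations with finite sets. For such a set $\omega$, put
\[
h_\omega(x)=\frac1N\sum_{y\in\omega}g(x-y),\qquad h^t_\omega(x)=\frac1N\sum_{y\in\omega}g\bigl(\max\{|x-y|,t\}\bigr).
\]
The density of $\PP_N$ factorizes as
\[
p(X)=p_i(X_{-i})\,e^{-W_i(x_i)},\qquad W_i=V+h_{X_{-i}}.
\]
We write $\E$ for expectation under $\PP_N$, and $\mathcal E(f)=\E|\nabla f|^2$.

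Whenever a center $z$ in the unit ball has been chosen, we translate it to the origin. With constants independent of $z$, the translated potential is bounded on $B_2$ and satisfies
\begin{align}
V(t\theta)&\ge V(t'\theta)+c(t-t')-C &&\text{for }0\le t'\le t,\ |\theta|=1,\label{V1}\\
|V(x)-V(y)|&\le C+C(1+|x|)^q|x-y| &&\text{for }|x-y|\le1.\label{V2}
\end{align}
Indeed, $V_0$ grows at least linearly, so by convexity its derivative along rays from $z$ is at least $c$ outside a fixed ball. The Lipschitz constant of $V_0$ on a ball of radius one is controlled by its oscillation on the doubled ball.

\subsection{Two properties of the kernel}

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item For real $\varphi\in L^1\cap L^\infty$,
\[
\iint g(x-y)\varphi(x)\varphi(y)\dd x\dd y\ge0.
\]
\item If $|x|\le|y|$ and $0\le\lambda\le1$, then
\[
g(\lambda x-y)\le g(x-y)+2g(y).
\]
\end{enumerate}
\end{lemma}

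\begin{proof}
Part (1) holds because $|x|^{-s}$ is a positive superposition of Gaussians. For (2), we scale to $|y|=1$ and put $\delta=|x-y|$, $t=1-\lambda$. Then
\[
|\lambda x-y|^2=\lambda\delta^2+t-\lambda t|x|^2\ge(1-t)\delta^2+t^2 .
\]
If $\delta\ge1$, the right-hand side is at least $3/4$, and the claim follows. If $\delta\le1$, it is at least $\delta^2(1-\delta^2/4)$. Since $s\le2$, we obtain
\[
|\lambda x-y|^{-s}\le\delta^{-s}(1+\delta^2/3)\le\delta^{-s}+1/3. \qedhere
\]
\end{proof}

We shall combine Lemma \ref{lem:kernel}(2) with the following Hardy inequality.

\begin{lemma}\label{lem:hardy}
Let $\mu>0$ satisfy $\mu(t)\le Ce^{-c(t-t')}\mu(t')$ for $t_0\le t'\le t<t_1\le\infty$. Then
\[
\int_{t_0}^{t_1}\bigl(v(t)-v(t_0)\bigr)^2\mu(t)\dd t\le C'\min\{1,t_1-t_0\}^2\int_{t_0}^{t_1}v'(t)^2\mu(t)\dd t,
\]
where $C'$ depends only on $c$ and $C$.
\end{lemma}

\begin{proof}
We have
\[
|v(t)-v(t_0)|\sqrt{\mu(t)}\le\sqrt C\int_{t_0}^te^{-c(t-t')/2}|v'(t')|\sqrt{\mu(t')}\dd t'.
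\]
Now apply Young's convolution inequality.
\end{proof}

\subsection{A fixed number of particles}

\begin{prop}\label{prop:fixed}
For every $N\ge2$, inequality \eqref{poincare} holds with a constant depending on $N$.
\end{prop}

\begin{proof}
In this proof, constants may depend on $N$. Define $\varepsilon$ by $4N\varepsilon=(2N)^{-1/d}$. The configurations in $\overline{B_2}$ with mutual distances at least $\varepsilon$ form a compact set. Since $d\ge2$, this set lies in a bounded connected Lipschitz domain $\Omega\subset\R^{dN}$ on which $p\asymp1$. Let $f_\Omega$ be the mean of $f$ over $\Omega$.

For every $X$, at least half of the points $z\in B_1$ are at distance at least $4N\varepsilon$ from $X$. It therefore suffices to prove that $\E[\one_E(f-f_\Omega)^2]\le C\mathcal E(f)$, uniformly in $z$, for the event
\[
E=\{4N\varepsilon\le|x_1-z|<\dots<|x_N-z|\}.
\]
The other orderings are treated in the same way.

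Choose $t_j$ independently and uniformly in $(2j\varepsilon,(2j+1)\varepsilon)$. Let $X^j$ be obtained by moving $x_1,\dots,x_j$ along their rays from $z$ to the distances $t_1,\dots,t_j$. During the $j$-th move, the particle stays at distance at least $\varepsilon$ from those already moved, and all other particles are farther from $z$. By Lemma \ref{lem:kernel}(2) and \eqref{V1}, the density $p$ along the ray, multiplied by $t^{d-1}$, satisfies the hypothesis of Lemma \ref{lem:hardy} between $t_j$ and $|x_{j+1}-z|$ (or $\infty$, if $j=N$). By induction, the law of $X^j$ under $\one_E\PP_N$ is at most $C\,\PP_N$, and
\[
\E\bigl[\one_E\bigl(f(X^{j-1})-f(X^j)\bigr)^2\bigr]\le C\mathcal E(f).
\]
Since $X^N\in\Omega$, the Poincar\'e inequality in $\Omega$ completes the proof.
\end{proof}

\subsection{Length scales}
From now on, $N$ is large. Two particles interact strongly at distance $a=N^{-1/s}$, which is smaller than the typical spacing $N^{-1/d}$ by a power of $N$. For $\eta>0$, we put
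\[
M=N^\eta,\qquad \ell=Ma,
\]
and we let $r_0$ be the largest power of two not exceeding $N^{-1/d}/M$. Note that $Nr_0^{s-d}a^d=(a/r_0)^{d-s}$ and $d+2>2s$. Hence we can fix $\eta=\eta(d,s,q)$ so small that, for large $N$,
\begin{equation}\label{scales}
\begin{gathered}
M\ell\le r_0,\qquad Nr_0\ge M,\qquad aM^q\le1,\\
Nr_0^{s-d}(M\ell)^d\le M^{-1},\qquad N\ell^{d+2}r_0^{-d}\le M^{-1}.
\end{gathered}
\end{equation}
We also set $K=8\beta d/(d-s)$. The center $z$ is fixed, and placed at the origin, until Section \ref{sec:end}.

\section{The gas in a ball}\label{sec:ball}

\subsection{States}
A \emph{state} $\sigma=(I,r,X_{I^c})$ consists of a set $I$ of free labels, a radius $r\in(0,\infty]$, and frozen positions $x_j\notin B_r$ for $j\notin I$. Let $\PP_\sigma$ be $\PP_N$ conditioned on $X_{I^c}$ and on $x_i\in B_r$ for all $i\in I$. We write $\E_\sigma$ and $\Var_\sigma$ accordingly, and put
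\[
k=|I|,\qquad\rho=\min\{r,1\},\qquad h_\out=h_{X_{I^c}},\qquad \Phi(\sigma)=h_\out(0)+\frac kNg(\rho).
\]

\begin{definition}
A state is \emph{admissible} if $k\ge1$, $r\ge r_0$, and $\Phi(\sigma)\le K$. It is \emph{nearly admissible} if $r\ge r_0/2$ and $\Phi(\sigma)\le4K$.
\end{definition}

In both cases $k\le CN\rho^s$. We use the reference measure
\[
m(\mathrm dy)=\rho^{-d}e^{-V(y)-h_\out(y)}\one_{B_r}(y)\dd y .
\]

\begin{lemma}\label{lem:dom}
Let $\sigma$ be nearly admissible and $i\in I$. For all positions of the other free particles,
\[
c\rho^d\le Z_i:=\int_{B_r}e^{-W_i}\dd y\le C\rho^d .
\]
The conditional law of $x_i$ under $\PP_\sigma$, given any family of other coordinates, is at most $Cm$. Moreover, for fixed $\gamma\in[1,d/s)$,
\begin{equation}\label{gm}
\sup_x\int g(x-y)^\gamma\,m(\mathrm dy)\le C_\gamma\,\rho^{-\gamma s}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound on $Z_i$ and estimate \eqref{gm} follow from $e^{-V(y)}\le Ce^{-c|y|}$. On $B_{\rho/2}$ we have $h_\out\le2^sh_\out(0)\le C$, and the mean value of the potential of the free particles is at most $C\frac kN\rho^{-s}\le C$. Jensen's inequality gives the lower bound. The law of $x_i$ given all other coordinates is $Z_i^{-1}e^{-W_i}\one_{B_r}\dd y\le Cm$, and averaging gives the general case.
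\end{proof}

\subsection{Spectral gap of the heat bath}
Let $\Var_i$ denote the variance under $\PP_\sigma$ given $X_{-i}$. The next proof is the place where the sign of the interaction energy replaces a smallness assumption on $\beta$.

\begin{prop}\label{prop:bath}
For every admissible $\sigma$,
\[
\Var_\sigma f\le C\sum_{i\in I}\E_\sigma\Var_if.
\]
\end{prop}

\begin{proof}
Put $c_i(y)=\exp(-h_{X_{I\setminus\{i\}}}(y))\le1$. For bounded $f$, define
\[
\varphi_i(y)=c_i(y)\bigl(f(X^{i,y})-f(X)\bigr),\qquad \mathcal L_if=\int\varphi_i\dd m,\qquad\mathcal L=\sum_{i\in I}\mathcal L_i .
\]
Then $\mathcal L_if=-z_i\,(f-\E_\sigma[f\mid X_{-i}])$, where $z_i=\rho^{-d}Z_i\in[c,C]$ does not depend on $x_i$. So $\mathcal L$ is bounded and self-adjoint on $L^2(\PP_\sigma)$, and
\[
\mathcal D(f):=-\E_\sigma[f\mathcal Lf]=\sum_i\E_\sigma[z_i\Var_if]\ge\frac12\sum_i\E_\sigma\|\varphi_i\|^2_{L^2(m)} .
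\]
In the expansion of $\E_\sigma(\mathcal Lf)^2$, the diagonal terms give
\[
\sum_i\E_\sigma(\mathcal L_if)^2=\sum_i\E_\sigma[z_i^2\Var_if]\ge c\,\mathcal D(f).
\]
For $i\ne j$, we write $\mathcal L_if\,\mathcal L_jf=\iint\varphi_i(y)\varphi_j(y')\,m(\mathrm dy)m(\mathrm dy')$ and insert
\[
1=e^{-g/N}+g/N-R,\qquad 0\le R\le(g/N)^\gamma .
\]
Here $g=g(y-y')$, and $\gamma\in(1,2]$ is fixed with $\gamma s<d$. We treat the three terms in turn.

\medskip\noindent\textit{Step 1. The exponential term.}
The measure
\[
c_i(y)c_j(y')e^{-g(y-y')/N}\,\PP_\sigma(\mathrm dX)\,m(\mathrm dy)\,m(\mathrm dy')
\]
is invariant under each of the exchanges $x_i\leftrightarrow y$ and $x_j\leftrightarrow y'$. Denote by $f_{00},f_{10},f_{01},f_{11}$ the values of $f$ after no exchange, the first, the second, and both. Averaging $(f_{10}-f_{00})(f_{01}-f_{00})$ over these four symmetries gives $\frac14(f_{11}-f_{10}-f_{01}+f_{00})^2$. So this term contributes a nonnegative amount.

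\medskip\noindent\textit{Step 2. The linear term.}
Let $\langle\cdot,\cdot\rangle_g$ be the bilinear form with kernel $g$ on $L^2(m)$. By Lemma \ref{lem:kernel}(1), estimate \eqref{gm}, and the Schur test,
\[
\frac1N\sum_{i\ne j}\langle\varphi_i,\varphi_j\rangle_g
=\frac1N\Big\langle\sum_i\varphi_i,\sum_i\varphi_i\Big\rangle_g-\frac1N\sum_i\langle\varphi_i,\varphi_i\rangle_g
\ge-\frac C{N\rho^s}\sum_i\|\varphi_i\|_{L^2(m)}^2 .
\]

\medskip\noindent\textit{Step 3. The remainder.}
By the Schur test again, the terms containing $R$ sum to at most $Ck(N\rho^s)^{-\gamma}\sum_i\|\varphi_i\|^2_{L^2(m)}$ in absolute value.

\medskip
Since $k\le CN\rho^s$ and $N\rho^s\ge(r_0/a)^s\to\infty$, we conclude that $\E_\sigma(\mathcal Lf)^2\ge c\,\mathcal D(f)$ for large $N$. Thus the spectrum of $-\mathcal L$ lies in $\{0\}\cup[c,\infty)$. The kernel of $\mathcal L$ consists of constants, because $\PP_\sigma$ is equivalent to a product measure.
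\end{proof}

\subsection{Dilute configurations}

\begin{definition}\label{def:dilute}
Let $\lambda\ge1$. A finite set $\omega$ is \emph{$\lambda$-dilute in $B_r$} if, with $\omega'=\omega\cap B_r$,
\begin{itemize}
\item[(D1)] $h^{r_0}_\omega(0)\le\lambda$ and $\sup_xh^\ell_{\omega'}(x)\le\lambda$;
\item[(D2)] every ball of radius $M\ell$ contains at most $\lambda$ points of $\omega'$;
\item[(D3)] every $y\in\omega'$ satisfies $|y|\le M$ and $h_{\omega\setminus\{y\}}(y)\le\lambda M$.
\end{itemize}
\end{definition}

This property passes to subsets and to smaller radii. Let $\tau_\lambda(\omega)$ be the largest radius for which it holds, and put $\tau_\lambda(\omega)=0$ if there is none.

\begin{lemma}\label{lem:dilute}
There is an integer $L=L(d,s,\beta,V)$ such that, for every nearly admissible $\sigma$,
\[
\PP_\sigma\bigl(X\text{ is not $L$-dilute in }B_r\bigr)\le N^{-12}.
\]
\end{lemma}

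\begin{proof}
We use Lemma \ref{lem:dom} throughout, and the constants below do not depend on $L$. For $i\in I$, the events $\{|x_i|>M\}$ and $\{h_{X_{-i}}(x_i)>M\}$ have probability at most $Ce^{-cM}$. This settles (D3).

If (D2) fails, some free particle has $L$ other free particles within distance $2M\ell$. By \eqref{scales}, the probability of this event is at most
\[
k\bigl(Ck\rho^{-d}(M\ell)^d\bigr)^L\le N(C/M)^L,
\]
which is less than $N^{-13}$ if $L$ and $N$ are large.

For (D1), fix $i\in I$ and put $Y_i=h^\ell_{X_I}(x_i)$. Each term of this sum is at most $1/t$, where $t=M^s/\beta$. We condition successively on the coordinates, starting with $x_i$, and use \eqref{gm} together with $e^u\le1+2u$ on $[0,1]$. This gives
\[
\E_\sigma e^{tY_i}\le e\Big(1+\frac{Ct}{N\rho^s}\Big)^k\le e^{1+Ct}.
\]
Hence $Y_i\le C+1$ for all $i$, outside an event of probability at most $Ne^{1-t}$. If $x_i$ is the free particle nearest to a point $x$, then $|x_i-x_j|\le2|x-x_j|$ for $j\in I$, so $h^\ell_{X_I}(x)\le2^sY_i$. Finally, $h_X^{r_0}(0)\le h_\out(0)+h^\ell_{X_I}(0)$.
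\end{proof}

We fix this value of $L$ for the rest of the paper.

\section{Spectral gap for constrained jumps}\label{sec:jumps}

Let $\chi_i$ be the indicator of the event that $X_{-i}$ is $L$-dilute in $B_{|x_i|}$, and put
\[
\kappa(x)=\min\bigl\{1,\max\{|x|,r_0\}\bigr\}^{-d}.
\]
For every state $\sigma$, define
\begin{equation}\label{H}
\mathcal H_\sigma(f)=\sum_{i\in I}\E_\sigma\Big[\chi_i\,\kappa(x_i)\int_{|y|<|x_i|}\bigl(f(X^{i,y})-f(X)\bigr)^2e^{-W_i(y)}\dd y\Big].
\end{equation}
The measure $\PP_\sigma(\mathrm dX)\,e^{-W_i(y)}\one_{B_r}(y)\dd y$ is invariant under $x_i\leftrightarrow y$. So $\mathcal H_\sigma$ is the Dirichlet form of a reversible jump process with bounded rates.

\subsection{Exploration in shrinking balls}
Consider the grid of radii $jN^{-2}\le M$, $j=1,2,\dots$ For an admissible state $\sigma$, let $r^-$ be the largest grid point smaller than $r$. We define the next state $\sigma'$ as a function of $X$.
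\begin{itemize}
\item If all free particles lie in $B_{r^-}$, we replace $r$ by $r^-$.
\item Otherwise, let $i^*$ be the outermost free particle, which is almost surely unique. We freeze it and replace $r$ by $|x_{i^*}|$.
\end{itemize}
The conditional law of $X$ given $\sigma'$ is $\PP_{\sigma'}$. We repeat this step until we reach a state $\sigma^\dagger$ which is not admissible. If $\sigma$ itself is not admissible, then $\sigma^\dagger=\sigma$.

Let $n(\sigma)$ be the sum of $k$ and the number of grid points smaller than $r$. This number is at most $N^3$ and decreases at every step. Since $\min\{r^-,1\}\ge\rho/2$ and $2^s\le4$, the state $\sigma'$ is nearly admissible. By Lemma \ref{lem:dom} and \eqref{scales},
\begin{equation}\label{empty}
\PP_\sigma(\text{a particle is frozen in the first step})\le CN\bigl(N^{-2}r_0^{-1}+e^{-cM}\bigr)\le\tfrac12 .
\end{equation}

Let $\mathcal O_\sigma(f)$ be the part of \eqref{H} in which $i$ is the particle frozen in the first step, and put $\mathcal S_\sigma(f)=\E_\sigma\Var_{\sigma^\dagger}f$. For admissible $\sigma$,
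\begin{equation}\label{rec}
\mathcal H_\sigma(f)=\mathcal O_\sigma(f)+\E_\sigma\mathcal H_{\sigma'}(f),\qquad \mathcal S_\sigma(f)=\E_\sigma\mathcal S_{\sigma'}(f).
\end{equation}

\begin{lemma}\label{lem:two}
Let $\sigma$ be admissible. For all $f\in L^2(\PP_\sigma)$,
\begin{align}
\Var_\sigma f&\le C\mathcal H_\sigma(f)+CN^{-11}\|f\|_\infty^2,\label{weak}\\
\E_\sigma\bigl[(\E_{\sigma'}f)^2\bigr]&\le C\mathcal O_\sigma(f)+C\bigl(\E_\sigma|f|\bigr)^2+CN^{-12}\,\E_\sigma f^2.\label{first}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
\E_\sigma\Var_if=\E_\sigma\Big[Z_i^{-1}\int_{|y|<|x_i|}\bigl(f(X^{i,y})-f(X)\bigr)^2e^{-W_i(y)}\dd y\Big]
\]
and $Z_i^{-1}\le C\kappa(x_i)$. If $X$ is $L$-dilute in $B_r$, then $\chi_i=1$ for all $i\in I$. So \eqref{weak} follows from Proposition \ref{prop:bath} and Lemma \ref{lem:dilute}.

We turn to \eqref{first}. If no particle is frozen, then $|\E_{\sigma'}f|\le2\E_\sigma|f|$ by \eqref{empty}. Otherwise, write $i=i^*$ and $x=x_i$. The state $\sigma''=(I,|x|,X_{I^c})$ is nearly admissible, and $\PP_{\sigma''}\le2\PP_\sigma$ by \eqref{empty}. Let
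\[
\pi(\mathrm dy)=Z^{-1}e^{-W_i(y)}\one_{\{|y|<|x|\}}\dd y
\]
be the conditional law of particle $i$ under $\PP_{\sigma''}$. By Lemma \ref{lem:dom}, $Z\asymp\rho^d$. We apply $\E_{\sigma'}$ to the inequality
\[
|f(X)|\le(1-\chi_i)|f(X)|+\chi_i\int|f(X)-f(X^{i,y})|\,\pi(\mathrm dy)+\int|f(X^{i,y})|\,\pi(\mathrm dy).
\]
Lemma \ref{lem:dilute}, applied to $\sigma'$, gives $\PP_{\sigma'}(\chi_i=0)\le N^{-12}$. By the Cauchy--Schwarz inequality, the first two terms produce the last and the first terms in \eqref{first}.

For the third term, let $\mathbb Q$ be the law of $X_{-i}$ under $\PP_{\sigma''}$, and put $h=h_{X_{I\setminus\{i\}}}(x)$. The law of $X_{-i}$ under $\PP_{\sigma'}$ is proportional to $Z^{-1}e^{-h}\,\mathbb Q$. We have $h\ge0$, and $\int h\dd\mathbb Q\le C$ by Lemma \ref{lem:dom}. By Jensen's inequality, this law is at most $C\mathbb Q$. Hence the third term is at most $C\E_{\sigma''}|f|\le C\E_\sigma|f|$.
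\end{proof}

\subsection{Induction along the exploration}
Estimate \eqref{weak} says nothing about functions concentrated on a very small set. Estimate \eqref{first} shows that such functions lose almost no variance in one step of the exploration. We now combine the two.

\begin{prop}\label{prop:constrained}
There is a constant $\Gamma=\Gamma(d,s,\beta,V)$ such that, for every state $\sigma$ and every $f\in L^2(\PP_\sigma)$,
\[
\Var_\sigma f\le2\Gamma\,\mathcal H_\sigma(f)+2\,\mathcal S_\sigma(f).
\]
\end{prop}

\begin{proof}
Let $\Gamma$ be twice the largest constant in Lemma \ref{lem:two}, and put $\mathcal Q_\sigma=\Gamma\mathcal H_\sigma+\mathcal S_\sigma$. We prove by induction on $n=n(\sigma)$ that
\begin{equation}\label{ind}
\Var_\sigma f\le(1-N^{-4})^{-n}\,\mathcal Q_\sigma(f).
\end{equation}
This suffices, because $n\le N^3$. If $\sigma$ is not admissible, then $\mathcal S_\sigma=\Var_\sigma$ and \eqref{ind} is trivial.

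Let $\sigma$ be admissible, and let $Q$ be the bounded self-adjoint operator associated with $\mathcal Q_\sigma$. The form $\mathcal S_\sigma$ corresponds to $\mathrm{Id}-\E_\sigma[\,\cdot\mid\sigma^\dagger]$, so $e^{-tQ}$ is a Markov semigroup. The spectral subspaces of $Q$ for $[0,1]$ and $(1,\infty)$ are orthogonal for both sides of \eqref{ind}, and the inequality is clear on the second one. So we may assume that $f$ lies in the first one, with $\E_\sigma f=0$ and $\|f\|_2=1$.

\medskip\noindent\textit{Step 1. The function $f$ is small in $L^1$.}
Put $\phi=\sgn f-\E_\sigma\sgn f$ and $u_t=e^{-tQ}\phi$. Then $\E_\sigma u_t=0$ and $\|u_t\|_\infty\le2$. By \eqref{weak}, with $\varepsilon=CN^{-11}$,
\[
\frac{\mathrm d}{\mathrm dt}\|u_t\|_2^2=-2\mathcal Q_\sigma(u_t)\le-4\|u_t\|_2^2+4\varepsilon .
\]
Hence $\|u_t\|_2^2\le4e^{-4t}+\varepsilon$. Since $\|e^{tQ}f\|_2\le e^t$, the choice $e^{-4t}=\varepsilon$ gives
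\[
\E_\sigma|f|=\E_\sigma[f\phi]=\E_\sigma\bigl[(e^{tQ}f)\,u_t\bigr]\le\sqrt5\,\varepsilon^{1/4}.
\]

\medskip\noindent\textit{Step 2. The induction step.}
By Step 1 and \eqref{first}, we have $\E_\sigma[(\E_{\sigma'}f)^2]\le\Gamma\mathcal O_\sigma(f)+N^{-4}$ for large $N$. The induction hypothesis and \eqref{rec} now yield
\begin{align*}
1&=\E_\sigma\bigl[(\E_{\sigma'}f)^2\bigr]+\E_\sigma\Var_{\sigma'}f\\
&\le N^{-4}+\Gamma\mathcal O_\sigma(f)+(1-N^{-4})^{-(n-1)}\,\E_\sigma\mathcal Q_{\sigma'}(f)\\
&\le N^{-4}+(1-N^{-4})^{-(n-1)}\,\mathcal Q_\sigma(f).
\end{align*}
This is \eqref{ind}.
\end{proof}

\section{Comparison with the diffusion}\label{sec:compare}

In this section, $\rho$ ranges over the dyadic values $r_0,2r_0,\dots,1$. We put $R_\rho=2\rho$ for $\rho<1$, and $R_1=\infty$. Then
\begin{equation}\label{vol}
\int_{B_{R_\rho}}e^{-V}\dd x\le C\rho^d .
\end{equation}

\subsection{A particle without close inner neighbors}

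\begin{lemma}\label{lem:one}
Let $\rho\le r\le R_\rho$, let $\omega$ be $4L$-dilute in $B_r$, and put $W=V+h_\omega$. Define
\begin{align*}
F&=\{x:\ r_0\le|x|<r,\ \ |x-y|\ge\ell\text{ for all }y\in\omega\text{ with }|y|<|x|\},\\
T&=\{\xi\in B_{\rho/2}:\ \dist(\xi,\omega)\ge\ell\}.
\end{align*}
Then $W\le C$ on $T$, and for every $u\in C_b^1(\R^d)$,
\[
\rho^{-d}\int_F\int_T\bigl(u(x)-u(\xi)\bigr)^2e^{-W(x)}\dd\xi\dd x\le C\rho^2\int|\nabla u|^2e^{-W}\dd x .
\]
\end{lemma}

\begin{proof}
Let $\omega'=\omega\cap B_r$, $W_0=V+h_{\omega\setminus\omega'}$, and $B'=B_{r-\ell/2}$. By (D1), we have $h_{\omega\setminus\omega'}(0)\le4L$. Hence $|W_0|\le C$ on $B_{\rho/2}$, and $W\le C$ on $T$. Moreover, Lemma \ref{lem:kernel}(2) and \eqref{V1} give
\begin{equation}\label{ray}
W_0(t'\theta)\le W_0(t\theta)+C-c(t-t')\qquad\text{for }0\le t'\le t<r .
\end{equation}

\medskip\noindent\textit{Step 1. The inequality without inner particles.}
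Let $\bar v$ be the Lebesgue mean of a function $v$ over $B_{\rho/2}$. We claim that
\begin{equation}\label{noholes}
\int_{B'}(v-\bar v)^2e^{-W_0}\dd x\le C\rho^2\int_{B'}|\nabla v|^2e^{-W_0}\dd x .
\end{equation}
By \eqref{ray}, Lemma \ref{lem:hardy} applies to $\mu(t)=t^{d-1}e^{-W_0(t\theta)}$ with $t_0\in[\rho/4,\rho/2]$ and $t_1=r-\ell/2$. Also $\int_{t_0}^{t_1}\mu\dd t\le C\rho^d$. We integrate over $\theta$ and average over $t_0$. This bounds the left-hand side of \eqref{noholes} by the right-hand side plus $C\int_{B_{\rho/2}}(v-\bar v)^2\dd x$. The last term is controlled by the Poincar\'e inequality in a ball.

\medskip\noindent\textit{Step 2. Filling the holes.}
Start with the balls of radius $a$ centered at the points of $\omega'$. Whenever the doubles of two balls meet, replace the two balls by one which contains both and has radius at most twice the sum of their radii. A ball formed from $n$ original balls has radius at most $4^na$. The first ball formed from more than $4L$ of them would have radius at most $4^{8L}a<M\ell$, contrary to (D2). So we end with balls $D$, called holes, whose radii lie in $[a,Ca]$ and whose doubles $2D$ are disjoint. Outside the holes, (D1) and (D2) give $h_{\omega'}\le4L+4L\beta$. There we have $e^{-W_0}\le Ce^{-W}$.

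Let $D$ be a hole which meets $B'$. It contains a point $y\in\omega'$, and $2D\subset B_{r-\ell/4}$. By (D3), \eqref{V2}, and \eqref{scales}, the oscillation of $W_0$ on $2D$ is at most
\[
C+CM^qa+C\,\frac a\ell\,h_{\omega\setminus\omega'}(y)\le C.
\]
Since $d\ge2$, the annulus $2D\setminus D$ is connected. The Sobolev extension theorem and the Poincar\'e inequality in the annulus provide an $H^1$ extension $v$ of $u|_{2D\setminus D}$ into $D$ such that $\int_D|\nabla v|^2\le C\int_{2D\setminus D}|\nabla u|^2$. We do this in every such hole and put $v=u$ elsewhere. Then \eqref{noholes} yields
\begin{equation}\label{holes}
\int_{B'}(v-\bar v)^2e^{-W_0}\dd x\le C\rho^2\int|\nabla u|^2e^{-W}\dd x .
\end{equation}

\medskip\noindent\textit{Step 3. The first move.}
For $x\in F$, put $x'=x-\frac\ell2\hat x$. Then $x'\in B'$ and $\dist(x',\omega)\ge\ell/2$, so $u(x')=v(x')$. Likewise, $u=v$ on $T$.

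We claim that $W\le W(x)+C$ on the segment $[x,x']$. For the points $y\in\omega$ with $|y|\ge|x|$, this follows from Lemma \ref{lem:kernel}(2) and (D1). The other points of $\omega$ stay at distance at least $\ell/2$ from the segment, so (D1) bounds their potential. For $V$, we use \eqref{V1}.

The maps $x\mapsto x-t\hat x$, $0\le t\le\ell/2$, are injective on $F$, with Jacobians comparable to one. Therefore
\[
\int_F\bigl(u(x)-u(x')\bigr)^2e^{-W(x)}\dd x\le C\ell^2\int|\nabla u|^2e^{-W}\dd x .
\]
Finally, we decompose
\[
u(x)-u(\xi)=\bigl(u(x)-u(x')\bigr)+\bigl(v(x')-\bar v\bigr)-\bigl(v(\xi)-\bar v\bigr).
\]
For the second term, we use $e^{-W(x)}\le Ce^{-W_0(x')}$ and \eqref{holes}. For the third, we use \eqref{vol}, the bound on $W_0$ in $B_{\rho/2}$, and \eqref{holes}.
\end{proof}

\subsection{Pushing the neighbors aside}
Let $\sigma_0$ be the state in which all labels are free and $r=\infty$, so that $\PP_{\sigma_0}=\PP_N$. Put
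\[
\mathcal N(t)=\#(X\cap B_t),\qquad \Theta=\sum_\rho\Big(\mathcal N(r_0)+(r_0/\rho)^d\,\mathcal N(\rho)\Big).
\]

\begin{prop}\label{prop:compare}
For every $f\in C_b^1(\R^{dN})$,
\[
\mathcal H_{\sigma_0}(f)\le C\mathcal E(f)+C\,\E[f^2\Theta].
\]
\end{prop}

\begin{proof}
\textit{Step 1. Reduction to regular targets.}
By the symmetry $x_i\leftrightarrow y$, the part of \eqref{H} with $|x_i|<r_0$ is at most $C\,\E[f^2\mathcal N(r_0)]$.

Now fix $\rho$ and consider the part with $\rho\le|x_i|<R_\rho$. Put $r_i=\min\{\tau_L(X_{-i}),R_\rho\}$. If $\chi_i=1$, then $r_i\ge\rho$, and almost surely both $x_i$ and $y$ lie in $B_{r_i}$. Let
\[
T_i=\{\xi\in B_{\rho/2}:\ \dist(\xi,X_{-i})\ge2\ell\}.
\]
If $r_i\ge\rho$, then (D1) shows that $B_\rho$ contains at most $CN\rho^s$ points of $X_{-i}$. Hence $|T_i|\ge c\rho^d$ by \eqref{scales}. We compare both $f(X)$ and $f(X^{i,y})$ with $f(X^{i,\xi})$, $\xi\in T_i$, and use \eqref{vol}. This bounds the part under consideration by a constant times
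\[
J_\rho=\sum_i\E\Big[\one_{\{r_i\ge\rho,\ |x_i|<r_i\}}\,\rho^{-d}\int_{T_i}\bigl(f(X)-f(X^{i,\xi})\bigr)^2\dd\xi\Big].
\]
Since $W_i\le C$ on $T_i$, the contribution of $|x_i|<r_0$ to $J_\rho$ is at most
\[
C\,\E\bigl[f^2\bigl(\mathcal N(r_0)+(r_0/\rho)^d\mathcal N(\rho)\bigr)\bigr].
\]
It remains to treat the event $E_i=\{r_i\ge\rho,\ r_0\le|x_i|<r_i\}$.

\medskip\noindent\textit{Step 2. The sliding map.}
On $E_i$, we call a particle $j\ne i$ inner if $|x_j|<|x_i|$, and outer otherwise. By (D2), there is a smallest $b\in\{1,\dots,L+1\}$ such that no inner particle satisfies $2b\ell\le|x_j-x_i|<2(b+1)\ell$. Let $A$ be the set of inner particles with $|x_j-x_i|<2b\ell$, so that $|A|\le L$. We partition $E_i$ into events $E_{i,A}$ according to this set.

For $0\le t\le\ell$, let $S_t$ replace $x_j$ by $x_j-t\hat x_j$ for all $j\in A$, and write $S=S_\ell$. On $E_{i,A}$, this map is injective and its Jacobian is comparable to one. It has three further properties.

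\smallskip
(i) \emph{The set $(S_tX)_{-i}$ is $4L$-dilute in $B_{r_i}$.} Use the identity
\[
|x-y|^2=(|x|-|y|)^2+|x||y|\,|\hat x-\hat y|^2 .
\]
It shows that distances within $A$, and between $A$ and outer particles, are multiplied by at least $1-C\ell/r_0$. The other inner particles are initially at distance at least $2\ell$ from $A$. So every distance in $X_{-i}$ keeps at least half of its value. At most $L$ points move, each by at most $\ell$. Conditions (D1)--(D3) with $\lambda=4L$ follow.

\smallskip
(ii) \emph{We have $p_i((S_tX)_{-i})\ge c\,p_i(X_{-i})$ and $p(S_tX)\ge c\,p(X)$.} The energy within $A$ increases by at most $CM\ell/r_0\le C$, by (D3). The interaction of $A$ with the outer particles and with $x_i$ increases by at most $C$, by Lemma \ref{lem:kernel}(2) and (D1). The interaction with the other inner particles is at most $C$ by (D1), because they remain at distance at least $\ell$. The confinement increases by at most $C$, by \eqref{V1}.

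\smallskip
(iii) \emph{With $\omega=(SX)_{-i}$ and $r=\min\{\tau_{4L}(\omega),R_\rho\}$, we have $x_i\in F$ and $T_i\subset T$ in Lemma \ref{lem:one}.} Indeed, $r\ge r_i$ by (i), and the moved particles now have modulus less than $|x_i|-\ell$. Moreover, $\dist(T_i,(S_tX)_{-i})\ge\ell$ for every $t\le\ell$.

\medskip\noindent\textit{Step 3. Estimates along the path.}
We join $X$ to $X^{i,\xi}$ by the path
\[
X\longrightarrow SX\longrightarrow(SX)^{i,\xi}\longrightarrow X^{i,\xi}.
\]
This splits the remaining part of $J_\rho$ into three terms $J',J'',J'''$.

For the first move,
\[
\bigl(f(X)-f(SX)\bigr)^2\le L\ell\int_0^\ell\sum_{j\in A}|\nabla_jf|^2(S_tX)\dd t .
\]
We change variables to $Y=S_tX$ and use (ii). Given $Y$ and $j$, we must count the pairs $(i,A)$ with $j\in A$ and $Y\in S_t(E_{i,A})$. Among these pairs, choose one with the largest $|y_i|$, and call its first entry $i_0$. Every label occurring in any of the pairs belongs to a particle within distance $C\ell$ of $y_j$ and of modulus at most $|y_{i_0}|$. By (i), $Y_{-i_0}$ is $4L$-dilute in a ball of radius greater than $|y_{i_0}|$. So there are at most $4L+1$ such labels, and at most $C$ pairs. Thus
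\[
J'\le C\ell^2\,\mathcal E(f).
\]

For the second move, we change variables to $Y=SX$. Given $Y$ and $i$, there are at most $2^{4L}$ possible sets $A$, by (i). We use (ii) and (iii), and apply Lemma \ref{lem:one} in the variable $y_i$ with $Y_{-i}$ fixed. This gives
\[
J''\le C\rho^2\sum_i\E|\nabla_if|^2=C\rho^2\,\mathcal E(f).
\]

For the third move, we differentiate along $Y=(S_tX)^{i,\xi}$ and change variables from $(X,\xi)$ to $(Y,x_i)$. By (i) and (iii), we have $V(\xi)+h_{Y_{-i}}(\xi)\le C$. Together with (ii), this gives
\[
p(X)\le Cp_i(X_{-i})\le Cp(Y).
\]
Given $Y$ and $j\in A$, there are at most $N$ choices of $i$. For each of them there are at most $2^{4L}$ choices of $A$, and $x_i$ lies within distance $C\ell$ of $y_j$. Hence, by \eqref{scales},
\[
J'''\le C\ell^2\rho^{-d}N\ell^d\,\mathcal E(f)\le CM^{-1}\mathcal E(f).
\]
There are at most $C\log N$ values of $\rho$, so the sum over $\rho$ of $\ell^2+\rho^2+M^{-1}$ is bounded. This completes the proof.
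\end{proof}

\subsection{Averaging over the center}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:fixed}, we may assume that $N$ is large. We may also assume that $\E f=0$. Fix a center $z$, and run the exploration from $\sigma_0$.

If the final state $\sigma^\dagger$ has no free particle, then $\Var_{\sigma^\dagger}f=0$. Otherwise, let $r$ be its radius. Either $r<r_0$, in which case $\mathcal N(r_0)\ge1$, or $\Phi(\sigma^\dagger)>K$. In the latter case $r<1$, because $\Phi\le\beta<K$ whenever $r\ge1$. The free particles lie in $B_r$, so the potential of $X$ at the center is then at least $\Phi(\sigma^\dagger)>K$. In the original coordinates, we have shown that
\[
\mathcal S_{\sigma_0}(f)\le\E\bigl[f^2\bigl(\mathcal N_z(r_0)+K^{-1}h_X(z)\bigr)\bigr],
\]
where the subscript indicates the center. Propositions \ref{prop:constrained} and \ref{prop:compare} now give
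\begin{equation}\label{last}
\E f^2\le C\mathcal E(f)+\E\bigl[f^2\bigl(2K^{-1}h_X(z)+C\Theta_z\bigr)\bigr],
\end{equation}
with constants independent of $z$.

We average \eqref{last} over $z$ in the unit ball. For every configuration $X$, the mean of $h_X(z)$ is at most
\[
\frac1{|B_1|}\int_{B_1}g\dd x=\frac{\beta d}{d-s}=\frac K8 .
\]
The mean of $\mathcal N_z(t)$ is at most $Nt^d$. So the mean of $\Theta_z$ is at most $CNr_0^d\log N\le CM^{-d}\log N$, which tends to zero. For large $N$, we obtain
\[
\E f^2\le C\mathcal E(f)+\tfrac12\,\E f^2,
\]
and \eqref{poincare} follows.
\end{proof}

\end{document}
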